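# A short proof that escaping orbits are rare in the quasi-periodic Littlewood problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schließauf proved that for $\ddot x+|x|^{\alpha-1}x=p(t)$, with $\alpha\ge3$ and a quasi-periodic forcing of class $C^4$, the escaping orbits form a null set for almost every phase of the forcing. We give a short, self-contained proof in the original variables $(x,\dot x)$. Integration by parts shows that the energy grows like $o(t^{4/3})$. A bounded set therefore sweeps out a volume $o(t)$ in time $t$, and Poincaré's pigeonhole argument applies. The proof needs only a $C^1$ forcing.

## 1. The theorem

Let $\mathbb T^N=\mathbb R^N/\mathbb Z^N$, $\omega\in\mathbb R^N$ and $P\in C^1(\mathbb T^N)$. For $\theta\in\mathbb T^N$ consider

$$
\ddot x+|x|^{\alpha-1}x=p_\theta(t),\qquad p_\theta(t)=P(\theta+t\omega). \tag{1}
$$

A *downward zero* of a solution is a time at which $x=0$ and $\dot x<0$. Given $v_0<0$ and $t_0\in\mathbb R$, take the solution with $x(t_0)=0$ and $\dot x(t_0)=v_0$. If it has a first downward zero $t_1$ after $t_0$, put

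$$
\psi_\theta(v_0,t_0)=(\dot x(t_1),t_1).
$$

This is the *successor map*. The *escaping set* $\mathcal E_\theta$ consists of those $(v_0,t_0)$ for which all iterates $(v_n,t_n)=\psi_\theta^n(v_0,t_0)$ exist and $v_n\to-\infty$.

A solution is *recurrent* if $(x,\dot x)(n_k)\to(x,\dot x)(0)$ for some integers $n_k\to\infty$.

**Theorem.** *Let $\alpha\ge3$, $\omega\in\mathbb R^N$ and $P\in C^1(\mathbb T^N)$.*

*(a) For almost every $\theta$, almost every initial value $(x(0),\dot x(0))\in\mathbb R^2$ gives a recurrent solution of (1).*

*(b) There is $v_*<0$ such that $\psi_\theta$ is defined on $(-\infty,v_*)\times\mathbb R$ for every $\theta$.*

*(c) For almost every $\theta$, the set $\mathcal E_\theta$ has Lebesgue measure zero.*

### Previous results

Littlewood asked whether the solutions of forced superlinear oscillators are bounded. Morris [5] proved that they are for the cubic oscillator with continuous periodic forcing. Levi and Zehnder [4] proved boundedness for smooth quasi-periodic forcing with Diophantine frequencies.

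Without a Diophantine condition, Schließauf [6, Theorems 1.1 and 6.1] proved (b) and (c) for $P\in C^4$ and positive, rationally independent frequencies. He remarks that $C^2$ suffices when $\alpha>3$. He restricts $\psi_\theta$ to a half-plane $v<v_*$, so his escaping set is contained in ours, whatever threshold is chosen. His thesis [7] develops the method further, for almost periodic forcing and Poisson stability.

The simplest earlier proof that I know is the one in [6]. It has the following steps.

1. Pass to action–angle coordinates.
2. Exchange the roles of time and angle, and estimate the resulting implicit Hamiltonian by a lemma of Kunze and Ortega [2].
3. For $\alpha=3$, apply a normal form theorem from [2].
4. Show that these transformations preserve quasi-periodicity and produce a measure-preserving return map with an adiabatic invariant.
5. Apply the theorem of Kunze and Ortega on escaping sets [3], which rests on a recurrence lemma of Dolgopyat, and transform back.

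### What is new

The proof below uses none of these transformations and none of these quoted results. It works with the time-one map of (1) and needs no estimate of the energy gained in a single oscillation. For $\alpha>3$ the required growth bound follows from one integration by parts. For $\alpha=3$ the explicit identity (5) replaces the normal form. As a by-product, the hypothesis $C^4$ of [6] drops to $C^1$.

Two ideas are borrowed. The counting argument in Section 3 is Poincaré's. Its version for swept volume $o(n)$ appears in Kryzhevich and Stepanov [1, Proposition 4.1], and we include its few lines. Removing an oscillating term by means of a bounded corrector is the basic idea of averaging. Growth estimates for smoother forcing were studied by normal forms in [2].

Beyond calculus, we use only the basic theory of ordinary differential equations, Liouville's theorem and Fubini's theorem.

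## 2. Growth of the energy

Write $p=p_\theta$ and $v=\dot x$, and let $\|\cdot\|$ be the supremum norm. Put

$$
E=1+\frac{v^2}{2}+\frac{|x|^{\alpha+1}}{\alpha+1}.
$$

Then $|v|\le2E^{1/2}$ and $|x|\le2E^{1/(\alpha+1)}\le2E^{1/4}$. Hence

$$
\operatorname{area}\{E\le M\}\le16\,M^{3/4}. \tag{2}
$$

Along a solution we have $\dot E=pv$, so

$$
\Big|\frac{d}{dt}\sqrt{2E}\,\Big|\le\|P\|. \tag{3}
$$

In particular, solutions exist for all time. Let $S_\theta^t:\mathbb R^2\to\mathbb R^2$ send the state $(x,v)$ at time $0$ to the state at time $t$. The vector field is $C^1$ and divergence free. So $S_\theta^t$ and its inverse are $C^1$ in all variables, and $\det DS_\theta^t=1$.

**Lemma.** *Fix $R\ge1$. Let $M(t)$ be the supremum of $E(s)$ over all $s\in[0,t]$, all $\theta$, and all solutions with $E(0)\le R$. Then $M(t)=o(t^{4/3})$ as $t\to\infty$.*

*Proof.* The function $M$ is nondecreasing, and it is finite by (3). Let $t\ge1$ and $0\le s\le t$, and write $M=M(t)$. Constants $C$ depend only on $\alpha,\omega,P,R$. Integrating $\dot E=p\dot x$ by parts gives

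$$
E(s)=E(0)+\big[px\big]_0^s-\int_0^s\dot p\,x\ \le\ CM^{1/(\alpha+1)}+\Big|\int_0^s\dot p\,x\Big|. \tag{4}
$$

*The case $\alpha>3$.* Bound the integrand by $CM^{1/(\alpha+1)}$ and take the supremum in (4). This gives $M\le CtM^{1/(\alpha+1)}$. Thus $M=O(t^{1+1/\alpha})=o(t^{4/3})$.

*The case $\alpha=3$.* Define

$$
u=\frac1{\sqrt2}\arctan\frac{\sqrt2\,v}{1+x^2}.
$$

Since $\dot x=v$ and $\dot v=p-x^3$, we have

$$
\dot u=\frac{(1+x^2)(p-x^3)-2xv^2}{(1+x^2)^2+2v^2},
\qquad\text{so}\qquad
x+\dot u=\frac{(1+x^2)(x+p)}{(1+x^2)^2+2v^2}. \tag{5}
$$

Therefore $|u|\le2$ and $|x+\dot u|\le1+\|P\|$. For any $C^1$ function $q$ with $q$ and $\dot q$ bounded, it follows that

$$
\Big|\int_0^s q\,x\Big|
=\Big|\int_0^s q\,(x+\dot u)-\big[qu\big]_0^s+\int_0^s\dot q\,u\Big|
\le C\big(\|q\|+\|\dot q\|\big)\,t. \tag{6}
$$

If $P\in C^2$, take $q=\dot p$. Then (4) gives $M\le CM^{1/4}+Ct$, so $M=O(t)$. This already covers the hypotheses of [6].

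If $P$ is only $C^1$, fix $\varepsilon>0$ and take $q(\tau)=(p(\tau+h)-p(\tau))/h$. Since $\omega\cdot\nabla P$ is uniformly continuous, we can choose $h>0$, independent of $\theta$, with $\|\dot p-q\|\le\varepsilon$. Also $\|q\|\le\|\dot p\|$ and $\|\dot q\|\le2\|\dot p\|/h$. Now (4) and (6) give $M\le CM^{1/4}+2\varepsilon tM^{1/4}+C_\varepsilon t$, that is,

$$
\frac{M^{3/4}}{t}\le\frac Ct+2\varepsilon+\frac{C_\varepsilon}{M^{1/4}}.
$$

If $M$ is bounded, there is nothing to prove. Otherwise $M\to\infty$, and the right side tends to $2\varepsilon$. As $\varepsilon$ is arbitrary, $M^{3/4}=o(t)$. ∎

The choice of $u$ has a simple explanation. For $\ddot x+x^3=0$, the point $(x^2,\sqrt2\,v)$ moves on a half-circle with angular velocity $-\sqrt2\,x$. So $x$ is the derivative of a bounded function. Replacing $x^2$ by $1+x^2$ removes the singularity of the angle at the origin.

## 3. Recurrence: proof of (a)

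On $X=\mathbb T^N\times\mathbb R^2$ define

$$
T(\theta,z)=(\theta+\omega,\ S_\theta^1z).
$$

This homeomorphism preserves Lebesgue measure $\mu$, by Fubini's theorem and $\det DS^1_\theta=1$. Since $p_\theta(t+1)=p_{\theta+\omega}(t)$, its iterates are $T^n(\theta,z)=(\theta+n\omega,S_\theta^nz)$.

Let $U\subset X$ be bounded and open, and choose $R$ with $U\subset\{E\le R\}$. Consider the Borel set

$$
L=\{\xi\in U:\ T^n\xi\notin U\text{ for all }n\ge1\}.
$$

Since $T^kL\cap L=\emptyset$ for $k\ge1$ and $T$ is injective, the sets $TL,\dots,T^nL$ are pairwise disjoint. They all lie in $\{E\le M(n)\}$. By (2) and the Lemma,

$$
n\,\mu(L)\le16\,M(n)^{3/4}=o(n).
$$

Hence $\mu(L)=0$.

A point of $U$ that returns to $U$ only finitely often has a last visit, so it lies in the null set $\bigcup_{j\ge0}T^{-j}L$. Let $U$ run through a countable base of bounded open sets. Then almost every point of $X$ returns infinitely often to each of its neighbourhoods. Fubini's theorem gives (a). ∎

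## 4. The successor map: proof of (b) and (c)

**Proof of (b).** In polar coordinates $(x,v)=\rho(\cos\varphi,\sin\varphi)$ we have

$$
-\dot\varphi=\frac{v^2+|x|^{\alpha+1}-px}{\rho^2}\ge1-\frac K{\rho^2},
\qquad
K=\max_{y\in\mathbb R}\big(y^2+\|P\|\,|y|-|y|^{\alpha+1}\big)>0.
$$

Suppose $x(t_0)=0$ and $\dot x(t_0)=v_0<v_*$. If $|v_*|$ is large enough in terms of $\alpha$ and $\|P\|$, then (3) keeps the energy so large on $[t_0,t_0+4\pi]$ that $\rho^2\ge2K$ there. On this interval $\dot\varphi\le-\frac12$, so the solution makes a full clockwise turn. The downward zeros are the times at which $\varphi\equiv-\pi/2\pmod{2\pi}$. Hence $t_1$ exists, and

$$
t_1-t_0\le4\pi. \tag{7}
$$

This proves (b). ∎

**Proof of (c).** By (a), for almost every $\theta$ the initial values of non-recurrent solutions form a null set $Z_\theta\subset\mathbb R^2$. Fix such a $\theta$.

Let $(v_0,t_0)\in\mathcal E_\theta$. Then $t_n\to\infty$, because $\dot x$ is bounded on bounded intervals. For large $n$, (3) and (7) give

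$$
\sqrt{2E(t)}\ge|v_n|-4\pi\|P\|\qquad\text{for }t_n\le t\le t_{n+1}.
$$

So $E(t)\to\infty$, and the solution is not recurrent. Its state at time $0$ is

$$
F(v_0,t_0):=(S_\theta^{t_0})^{-1}(0,v_0).
$$

Thus $\mathcal E_\theta\subset F^{-1}(Z_\theta)$.

The map $F$ is $C^1$ on the half-plane $v_0<0$. Differentiating $S_\theta^{t_0}(F(v_0,t_0))=(0,v_0)$ with respect to $v_0$ and $t_0$ gives

$$
DS_\theta^{t_0}\cdot DF=\begin{pmatrix}0&-v_0\\1&-p(t_0)\end{pmatrix},
\qquad\text{so}\qquad \det DF=v_0\ne0.
$$

The half-plane is therefore covered by countably many open sets on which $F$ is a diffeomorphism onto its image. Hence $F^{-1}(Z_\theta)$ is null, and so is $\mathcal E_\theta$. ∎

## 5. Remark on other forcings

The proof uses nothing specific to the torus. Let $\Omega$ be a compact metric space with a continuous flow $(\theta,t)\mapsto\theta\cdot t$ that preserves a Borel probability measure $m$. Suppose that $P:\Omega\to\mathbb R$ and its derivative along the flow are continuous, and put $p_\theta(t)=P(\theta\cdot t)$.

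Then the Theorem holds with "almost every $\theta$" referring to $m$. In Section 3, take $T(\theta,z)=(\theta\cdot1,S^1_\theta z)$ and let $\mu$ be the product of $m$ with area. The rest is unchanged, since only continuous dependence on $\theta$ was used. In particular, the proof covers every Bohr almost periodic forcing with uniformly continuous derivative, with $\Omega$ its hull and $m$ the Haar measure.
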